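\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{bm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TLP}{\operatorname{TLP}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\pa}{\textnormal{\textsc{pa}}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\hV}{\widehat{\mathbf{V}}}
\newcommand{\hU}{\widehat{\mathbf{U}}}
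\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vc}{\bm{c}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vh}{\bm{h}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vbeta}{\bm{\beta}}
\newcommand{\hbeta}{\widehat{\bm{\beta}}}

\begin{document}

\title{\Large\bf Discovery and inference of a causal network\\ from logarithmically many invalid instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
This article shows that a sparse linear causal network on $p$ variables can be learned under arbitrary hidden confounding from $O(\log p)$ instrumental variables, although their targets are unknown and none of them is valid. Each instrument may act on each variable with any fixed probability below one half, with arbitrary bounded effects. When the effects are symmetric and unimodal, any fixed probability below one is allowed. Both thresholds are sharp. The results rest on a deterministic plurality rule for networks. For causal discovery, we give a procedure based on linear programming that estimates all direct effects at the root-$n$ rate, uniformly, without faithfulness and without a minimum edge strength. Its running time is polynomial for bounded in-degree. For inference, we construct simultaneous confidence regions of the same order. For well-conditioned networks of in-degree $d$, $O(d\log p)$ instruments suffice, and the resulting error is minimax optimal up to a constant.
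\end{abstract}

\noindent
Keywords: Causal discovery, Hidden confounding, Invalid instrumental variables, Pleiotropy, Plurality rule, Uniform inference.

\section{Introduction}

Associations among observed variables do not reveal their causal relations when unmeasured confounders are present. Instrumental variables (IVs) offer a way forward, because they perturb the system from outside. In genetics, for example, inherited variants serve as IVs for learning a directed acyclic graph (DAG) among gene expressions or traits. The classical argument needs a valid IV, one that acts directly on a single variable. In practice a variant often acts on many traits, a phenomenon called pleiotropy, and its targets are unknown. This article asks whether a large network can be learned, with reliable confidence statements, when all IVs are of this kind.

Our starting point is the GrIVET method of \citet{chen2024}, which extends the peeling algorithm of \citet{li2023} to hidden confounding. Its authors single out two limitations. First, each of the $p$ primary variables needs a valid IV of its own, so that at least $p$ valid IVs are required. Second, inference presupposes exact recovery of the ancestral relations, and hence a lower bound on every nonzero reduced-form coefficient. They ask whether either requirement can be lifted.

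Invalid IVs are well understood when the causal direction is known. An effect is then identified under a majority rule \citep{kang2016,bowden2016} or a plurality rule \citep{hartwig2017,guo2018}, and \citet{mei2026} treat several exposures. Sparse effects can be identified with fewer IVs than exposures if no IV acts on the outcome \citep{pfister2022}. Less is known for an unknown graph. \citet{zou2025} weaken the majority rule but still require valid IVs. \citet{zou2026} dispense with them by assuming heteroscedastic errors, under a rank condition that again calls for at least $p$ IVs. \citet{mo2026} treat two traits through independent component analysis. Logarithmically many experiments suffice in other intervention models \citep{eberhardt2005,lee2026}, but an experiment there changes the dependence among the variables, whereas an additive IV reveals only one vector of mean shifts.

Inference after discovery faces a separate obstacle. With observational data, faithfulness does not permit uniformly consistent inference \citep{robins2003}, and a single weak edge can keep honest intervals from shrinking \citep{zhao2026}. Uniform inference with invalid IVs has been developed for a designated outcome \citep{guo2023}. To our knowledge, it has not been available for a network whose causal order and IV targets are both unknown.

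We address both limitations together. The contributions are as follows.
\begin{itemize}
\item For modeling, we introduce a plurality rule for networks that identifies the DAG without any valid IV. When the IV targets are random, $O(d\log p)$ IVs satisfy the rule with high probability, for any given DAG of in-degree $d$. The probability that an IV acts on a variable may approach one half for arbitrary effects, and one for symmetric unimodal effects.

\item For methodology, we recover the structural equations directly, without first estimating a causal order. Candidate equations come from least absolute deviation (LAD) regressions and are selected by a logarithmic sparsity score. The same score yields simultaneous confidence regions and tests of arbitrary edge sets.

\item For theory, we prove finite-sample guarantees that hold uniformly over weak edges, weak violations of exclusion, and canceling paths (Theorem \ref{thm:main} and Corollary \ref{cor:main}). We also show that the two thresholds are sharp, that logarithmically many IVs are necessary, and that the error attained with $O(d\log p)$ IVs is minimax optimal (Theorem \ref{thm:lower}).
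\end{itemize}

Several ingredients come from earlier work. Recovering a factorization from the sparsest vectors of a subspace, through $\ell_1$ candidates and greedy selection, is the strategy of \citet{spielman2012} for dictionary learning; see \citet{coleman1986} for the greedy principle. Applied here, that theory would need noiseless data and more than $p$ IVs. Equations are assigned to variables by the permutation argument of \citet{shimizu2006}. If the IV effects are independent, and identically distributed across IVs, then the rows of the reduced form are a sample from a linear non-Gaussian model, for which graph recovery from logarithmically many rows is known \citep{oh2025}. In our setting the rows are observed with noise, the effects may be dependent, and the error vanishes as the sample size grows while the number of rows stays fixed. The main new step is a selection procedure whose error does not accumulate over the $p$ equations.

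Section \ref{sec:model} presents the model and its identifiability. Sections \ref{sec:discovery} and \ref{sec:inference} describe the methods for discovery and inference. Section \ref{sec:theory} states their guarantees and the lower bounds, and Section \ref{sec:discussion} discusses what remains open. All proofs are in the Appendix.

\section{Causal graphical model with invalid instruments}\label{sec:model}

\subsection{Structural equations and reduced form}

As in \citet{chen2024}, the primary variables $\bm Y\in\R^p$ and the IVs $\bm X\in\R^q$ obey
\begin{equation}\label{eq:model}
\bm Y=\bU^\top\bm Y+\bW^\top\bm X+\bm\varepsilon,\qquad
\bm\varepsilon\sim N(\bm 0,\bm\Sigma),\qquad \Cov(\bm\varepsilon,\bm X)=\bm 0,
\end{equation}
where $\Cov(\bm X)$ is positive definite. The three parameters are unknown.
\begin{itemize}
\item $\mathrm U_{kj}$ is the direct effect of $Y_k$ on $Y_j$. The edge set $\mathcal E=\{(k,j):\mathrm U_{kj}\neq0\}$ is acyclic. Each parent set $\pa(j)=\{k:\mathrm U_{kj}\neq0\}$ has at most $d$ elements, where $1\le d<p$.
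\item $\mathrm W_{lk}\neq0$ means that $X_l$ acts on $Y_k$. The IV $X_l$ is \emph{valid} if row $l$ of $\bW$ has exactly one nonzero entry.
\item $\bm\Sigma$ may have any pattern and any rank, so the number of hidden confounders is unrestricted.
\end{itemize}

For a matrix $\mathbf M$, write $\mathbf M_{l,+}$ for a row and $\mathbf M_{+,j}$ for a column. A vector is $s$-sparse if it has at most $s$ nonzero entries, and unit if its $\ell_2$ norm is one. Let $\bB=\mathbf I-\bU$ and $\bA=\bB^{-1}$. Then $\mathrm A_{kk}=1$, and for $j\ne k$ the entry $\mathrm A_{kj}$ is the total effect of $Y_k$ on $Y_j$. The reduced form of \eqref{eq:model} is
\[
\bm Y=\bV^\top\bm X+\bA^\top\bm\varepsilon,\qquad \bV=\bW\bA,\qquad
\bm\Gamma=\Cov(\bA^\top\bm\varepsilon)=\bA^\top\bm\Sigma\bA .
\]
The distribution of $(\bm Y,\bm X)$ determines $\bV$ and $\bm\Gamma$.

We represent the $k$th structural equation by $\vb_k=\bB_{+,k}=\ve_k-\bU_{+,k}$, where $\ve_k$ is a coordinate vector, and we put $\vw_k=\bW_{+,k}$. Then $\bV\vb_k=\vw_k$, and every $\vh\in\R^p$ satisfies
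\[
\vh=\sum_{k}(\bA\vh)_k\,\vb_k,\qquad \bV\vh=\sum_k(\bA\vh)_k\,\vw_k .
\]
We call $\vh$ \emph{free of $k$} if $(\bA\vh)_k=0$. This means that a shift in equation $k$ does not move $\vh^\top\bm Y$. For example, any $\vh$ supported on $\pa(k)$ is free of $k$.

\subsection{Identifiability and the plurality rule}

The following condition says that mixing a structural equation with other equations increases the number of IVs that enter it.

\begin{definition}[Network plurality rule]\label{def:plurality}
The pair $(\bU,\bW)$ satisfies the plurality rule if
$\|\vw_k+\bV\vh\|_0>\|\vw_k\|_0$
for every $k$ and every nonzero $(2d+2)$-sparse $\vh$ that is free of $k$.
\end{definition}

\begin{remark}
Take $p=2$, $Y_1\to Y_2$, $k=2$, and $\vh=t\ve_1$. The inequality then says that, among the IVs acting on $Y_1$, the valid ones outnumber those with $\mathrm W_{l2}/\mathrm W_{l1}=-t$. This is the plurality rule of \citet{guo2018}. For large $p$, however, Definition \ref{def:plurality} can hold although no IV is valid.
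\end{remark}

\begin{theorem}[Identifiability]\label{thm:ident}
Under the plurality rule, $\bU$ is the unique minimizer of $\|\bV(\mathbf I-\bU')\|_0$ over all weighted DAGs $\bU'$ of in-degree at most $d$. Consequently, $(\bU,\bW,\bm\Sigma)$ is identifiable among the parameters that satisfy the rule.
\end{theorem}

To see how often the rule holds, fix $\bU$ and let $\bW$ be drawn once, before the data are sampled. For $\mu>0$ and $0<\gamma\le 1/2$, consider the following model of random pleiotropy.
\begin{enumerate}
\item[(R1)] The rows of $\bW$ are independent, $|\mathrm W_{lk}|\le1$, and $q^{-1}\sum_l\E|\mathrm W_{lk}|\ge\mu$ for every $k$.
\item[(R2)] For every $(l,k)$, almost surely, the conditional law of $\mathrm W_{lk}$ given the rest of row $l$ either (i) has mass at least $1/2+\gamma$ at zero, or (ii) is symmetric unimodal and has mass at least $2\gamma$ at zero.
\end{enumerate}
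Here a symmetric unimodal law is a mixture of uniform laws on $[-t,t]$, $t\ge0$. The bound in (R1) fixes the units of $\bm X$. The rows need not be identically distributed, and the entries within a row may be dependent.

The leading example is $\mathrm W_{lk}=Z_{lk}M_{lk}$, with independent $Z_{lk}\sim\text{Bernoulli}(\theta_{lk})$. Case (i) covers $\theta_{lk}\le 1/2-\gamma$ with any fixed effects $M_{lk}$ that meet (R1). These may all be positive, and may be chosen to imitate or cancel causal effects. Case (ii) covers independent symmetric unimodal effects with, for instance, $\theta_{lk}=0.99$. In either case every IV may act on a constant fraction of the network.

\begin{theorem}[Logarithmically many invalid IVs]\label{thm:random}
Let $\bU$ be any weighted DAG of in-degree at most $d$, and assume (R1)--(R2). There is an absolute constant $C$ such that, if $q\ge Cd\log(p)/(\gamma\mu)^2$, the plurality rule holds with probability at least $1-1/p$.
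\end{theorem}

Theorem \ref{thm:random} places no restriction on the edge weights, the out-degrees, or the depth of the DAG.

\section{Causal discovery}\label{sec:discovery}

By Theorem \ref{thm:ident}, we should look for sparse vectors $\vb$ that make $\bV\vb$ sparse. Two difficulties arise in finite samples. The support of $\bV\vb$ cannot be estimated when some IV effects are weak. Moreover, exact linear independence cannot tell a new equation from a noisy copy of one already found. This section replaces both notions by stable versions.

\subsection{Estimation of the reduced form}

Let $m$ be an upper bound on $\max_k\|\vw_k\|_0$, and put $\|\vx\|_*=\|\vx\|_1/m$ for $\vx\in\R^q$. Under random pleiotropy we take $m=q$. The method uses the data only through an estimate $\hV$ and a number $\nu\in(0,1)$ such that
\begin{equation}\label{eq:noise}
\|(\hV-\bV)\vb\|_*\le\nu\|\vb\|_2\quad\text{for all $(d+1)$-sparse }\vb .
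\end{equation}
It therefore applies to summary statistics. Given data matrices $\mathbf Y_{p\times n}$ and $\bX_{q\times n}$, least squares supplies such a pair.

\begin{lemma}\label{lem:noise}
Suppose the $n$ errors are independent of each other and of $(\bX,\bW)$. Let $\lambda>0$ be the smallest eigenvalue of $\bX\bX^\top/n$, and suppose $\vb^\top\bm\Gamma\vb\le\sigma^2$ for all unit $(d+1)$-sparse $\vb$. Then, with probability at least $1-\alpha$ given $(\bX,\bW)$, the estimate $\hV=(\bX\bX^\top)^{-1}\bX\mathbf Y^\top$ satisfies \eqref{eq:noise} with $m=q$ and
\[
\nu=\frac{\sigma}{\sqrt{n\lambda}}\left(1+\sqrt{\frac{d+1}{q}}+\sqrt{\frac{2\log(p^{d+1}/\alpha)}{q}}\right).
\]
\end{lemma}

\subsection{Candidate equations}\label{sec:candidates}

For a node $j$ and a set $S$ of nodes, consider the LAD regression across IVs
\begin{equation}\label{eq:lad}
\min_{\vu}\ \|\hV(\ve_j-\vu)\|_*+\rho\|\vu\|_1\quad\text{s.t.}\quad \operatorname{supp}(\vu)\subseteq S\setminus\{j\}.
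\end{equation}
This is a linear program. Given a solution, keep the $d$ entries of $\vu$ that are largest in absolute value, and call $(\ve_j-\vu)/\|\ve_j-\vu\|_2$ a \emph{candidate}. We use one of two lists.
\begin{itemize}
\item The \emph{full list} takes $\rho=0$, all $j$, and all $S\not\ni j$ with $|S|\le d$.
\item The \emph{short list} takes $\rho>0$, all $j$, and $N$ independent random sets $S$. Each set includes every node independently with probability $d/(d+1)$, in the spirit of color coding \citep{alon1995}.
\end{itemize}
Most candidates are wrong, because $S$ omits a parent or contains a descendant. We only need one accurate candidate for each equation.

\subsection{Selection of equations and estimation of \texorpdfstring{$\bU$}{U}}

Put $\delta=\sqrt\nu$ and $L=\log(1/\delta)$. We measure sparsity by the log-sum function \citep{candes2008}
\[
F(\vx)=\frac1m\sum_{l=1}^q\log\left(1+\frac{|x_l|}{\delta}\right).
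\]
Shrinking a vector by a constant factor lowers $F$ by at most a constant. In contrast, mixing two equations will be shown to raise $F$ by a multiple of $L$. Thus a true equation scores lower than every mixture in which it takes a substantial part, even when different variables have IVs of different numbers and strengths.

A mixture of two sparse equations may still score lower than a third, denser equation. To discard such mixtures, we say that $\vb$ is \emph{explained} by vectors $\vb^{(1)},\ldots,\vb^{(t)}$ if
\begin{equation}\label{eq:explained}
\Big\|\vb-\sum_{i=1}^t x_i\vb^{(i)}\Big\|_1\le\frac1L\quad\text{for some $\vx\in\R^t$ with }\|\vx\|_1\le dL .
\end{equation}
This is again a linear program. The bound on $\|\vx\|_1$ keeps the errors of earlier equations from adding up. Algorithm \ref{alg:main} combines these steps.

\begin{algorithm}[ht]
\caption{Estimation of $\bU$}\label{alg:main}
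\KwIn{$\hV$, $\nu$, $d$, $m$;}
Compute the full list or the short list of candidates\;
Scan the candidates $\vb$ in nondecreasing order of $F(\hV\vb)$, and accept each one that is not explained by those accepted before it\;
Join an accepted vector to node $j$ if its $j$th entry exceeds $1/L$ in absolute value, and find a perfect matching between the accepted vectors and the nodes\;
Let $\hbeta_j$ be the vector matched to $j$, signed so that $(\hbeta_j)_j>0$, and set $\hU_{+,j}=\ve_j-\hbeta_j/(\hbeta_j)_j$\;
\KwRet{$\hU$ and $\hbeta_1,\ldots,\hbeta_p$, or failure if there is no perfect matching}\;
\end{algorithm}

\section{Uniform inference}\label{sec:inference}

For a set $\mathcal H$ of ordered pairs of distinct nodes, consider
\begin{equation}\label{eq:test}
H_0:\mathrm U_{kj}=0\text{ for all }(k,j)\in\mathcal H\quad\text{versus}\quad H_a:\mathrm U_{kj}\ne0\text{ for some }(k,j)\in\mathcal H .
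\end{equation}

\paragraph*{Why a different condition is needed.}
\citet{chen2024} prove identifiability under two conditions besides $\Cov(\bm X)\succ0$. The first is a faithfulness condition: for Gaussian $\bm X$, it requires $\mathrm V_{lj}\ne0$ whenever $X_l$ acts on a parent of $Y_j$ that has no other directed path to $Y_j$. The second is a majority rule: among the IVs that act on $Y_k$ and otherwise only on its descendants, more than half are valid. These conditions cannot support uniform inference, even when all structural coefficients are large.

\begin{proposition}\label{prop:impossible}
Let $p=2$ and $q=4$. For every $n$ and $\epsilon>0$, there are two models satisfying the conditions just described, one with $\mathrm U_{12}=1$ and one with $\mathrm U_{21}=1$, whose $n$-sample distributions are within $\epsilon$ in total variation. In both models, all nonzero entries of $\bW$ have absolute value in $[1/2,1]$.
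\end{proposition}

\paragraph*{Confidence regions and tests.}
We compare scores in the way one would compare log-likelihoods. For $d$-sparse $\vu$ with $u_j=0$, let $\vbeta_j(\vu)=(\ve_j-\vu)/\|\ve_j-\vu\|_2$. Define $\mathcal C_j$ as the set of all such $\vu$ with
\begin{equation}\label{eq:region}
\|\vbeta_j(\vu)-\hbeta_j\|_1\le\frac1L\quad\text{and}\quad
F\big(\hV\vbeta_j(\vu)\big)-F\big(\hV\hbeta_j\big)\le\frac{2\nu}{\delta}.
\end{equation}
If the algorithm fails, set $\mathcal C_j=\R^p$. We reject $H_0$ if, for some $j$, no $\vu\in\mathcal C_j$ vanishes on $\{k:(k,j)\in\mathcal H\}$. The reported graph is
\[
\widehat{\mathcal E}=\{(k,j):u_k\neq0\text{ for all }\vu\in\mathcal C_j\}.
\]
The set $\mathcal H$ may contain cycles and may be chosen after seeing the data.

\section{Theory}\label{sec:theory}

We first give guarantees for a fixed pair $(\bU,\bW)$. Let $\TLP_\tau(\vx)=\sum_l\min(|x_l|/\tau,1)$ be the truncated Lasso penalty of \citet{shen2012}. Assume the following for constants $K\ge1$, $r\in(0,1)$, and $\gamma,\kappa\in(0,1]$.
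\begin{enumerate}
\item[(C1)] For every $j$, $\|\vb_j\|_1\le K$ and $(\sum_k|\mathrm A_{kj}|^r)^{1/r}\le K$.
\item[(C2)] $|\mathrm W_{lk}|\le1$ and $\|\vw_k\|_0\le m$ for all $l,k$, and $\TLP_1(\bV\vh)\ge\kappa m$ for every unit $(2d+2)$-sparse $\vh$.
\item[(C3)] For all $k$, $a\in\R$, $\tau>0$, and $(2d+2)$-sparse $\vh$ free of $k$,
\[
\TLP_\tau(a\vw_k+\bV\vh)\ge\TLP_\tau(a\vw_k)+\gamma\,\TLP_\tau(\bV\vh).
\]
\end{enumerate}
Condition (C1) follows from the assumption of \citet{chen2024} that $\|\bU_{+,j}\|_1$ and the number of ancestors are bounded. It also allows arbitrary depth. For example, it holds if $\max_j\sum_k|\mathrm U_{kj}|^r$ is bounded away from one from below, since $\bA=\mathbf I+\bA\bU$. Condition (C2) is a relevance condition. Condition (C3) is the plurality rule with a margin, as one sees by letting $\tau\to0$. If all IVs are valid, (C3) holds with $\gamma=1$, because $\vw_k$ and $\bV\vh$ have disjoint supports. None of the conditions bounds the smallest nonzero entry of $\bU$, $\bW$, or $\bV$ from below.

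\begin{theorem}[Uniform discovery and inference]\label{thm:main}
Assume (C1)--(C3), and put $R=640K^2\nu/(\gamma\kappa)^2$. There is a constant $C_0$, depending only on $(K,r,\gamma,\kappa)$, such that whenever \eqref{eq:noise} holds with $\nu\le(2d)^{-C_0}$, Algorithm \ref{alg:main} with the full list has the following properties.
\begin{enumerate}[(A)]
\item (Estimation) $\max_j\|\hU_{+,j}-\bU_{+,j}\|_2\le R$.
\item (Confidence regions) For every $j$, the region $\mathcal C_j$ contains $\bU_{+,j}$ and lies within $\ell_2$ distance $R$ of it.
\item (Tests and graph recovery) No true hypothesis of the form \eqref{eq:test} is rejected, and each one with $\max_{(k,j)\in\mathcal H}|\mathrm U_{kj}|>R$ is rejected. In particular, $\{(k,j):|\mathrm U_{kj}|>R\}\subseteq\widehat{\mathcal E}\subseteq\mathcal E$.
\item (Computation) The algorithm solves at most $2p^{d+1}$ linear programs, each with $O(p+q)$ variables and constraints, and one bipartite matching problem.
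\end{enumerate}
\end{theorem}

The constants do not depend on $p$ or $q$. Neither the full list nor the regions use $(K,r,\gamma,\kappa)$. Since $R\le\nu L$ for $C_0$ large, the ball of radius $\nu L$ about $\hU_{+,j}$ is a simpler confidence region, larger by a logarithmic factor.

The next result verifies (C2)--(C3) under random pleiotropy. We speak of the \emph{independent case} when $\bW$ has independent entries and $\|\bB\|_{\mathrm{op}}\le K$. The entries $\mathrm W_{lk}=Z_{lk}M_{lk}$ are independent for any fixed $M_{lk}$.

\begin{theorem}[Random pleiotropy]\label{thm:margin}
Assume (C1) and (R1)--(R2), and let $m=q$. Put $\kappa=\gamma\mu^2/(48K)$ in the independent case, and $\kappa=\mu(1+K)^{-2d-2}/2$ otherwise. Suppose $q\ge C_1d\log p$, where $C_1$ is large enough in terms of $(K,\gamma,\kappa)$.
\begin{enumerate}[(A)]
\item With probability at least $1-1/p$, conditions (C2)--(C3) hold. On the same event, they still hold after any $\gamma\kappa q/(8K\sqrt d)$ or fewer rows of $\bW$ are replaced by arbitrary vectors in $[-1,1]^p$.
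\item In the independent case, suppose also that $\max_j\|\bA_{j,+}\|_1\le K$. Let
\[
\Delta=\lceil36K^4/(\gamma\kappa)^2\rceil,\qquad N=\lceil6(d+1)^\Delta\log p\rceil,\qquad \rho=\gamma\kappa/\sqrt d .
\]
With probability at least $1-2/p$ over $\bW$ and the random sets, Theorem \ref{thm:main} holds for the short list, with $R=896K^4\sqrt d\,\nu/(\gamma\kappa)^2$ and at most $2Np$ linear programs.
\end{enumerate}
\end{theorem}

The replaced rows in (A) can represent IVs that act through hidden confounders, and so affect all variables in an arbitrary way. Part (B) says that, when no variable has a large total influence, $O(p\log p)$ linear programs suffice for bounded $d$, and the cost is polynomial in $d$ as well.

Combining Lemma \ref{lem:noise} with Theorems \ref{thm:main} and \ref{thm:margin}(A) gives the main conclusion.

\begin{corollary}\label{cor:main}
Assume (C1), (R1)--(R2), and the setting of Lemma \ref{lem:noise} with fixed $\bX$. There is a constant $C=C(d,K,r,\gamma,\mu,\alpha)$ with the following property. If $q\ge Cd\log p$ and $n\lambda/\sigma^2\ge(2d)^C$, then with probability at least $1-\alpha-1/p$ the full list gives, for all $j$ simultaneously,
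\[
\bU_{+,j},\ \hU_{+,j}\in\mathcal C_j\qquad\text{and}\qquad
\sup_{\vu\in\mathcal C_j}\|\vu-\bU_{+,j}\|_2\le\frac{C\sigma}{\sqrt{n\lambda}} .
\]
In the independent case, $C$ does not depend on $d$.
\end{corollary}

To interpret the rate, suppose the IVs are standardized and nearly uncorrelated, with effects of order $q^{-1/2}$, so that together they explain a bounded variance. Rescaling to the units of (R1) gives $\lambda\asymp1/q$. For $q\asymp d\log p$, the error is then of order $\sigma\sqrt{d\log(p)/n}$. This is the familiar rate for a single sparse regression without confounding \citep{raskutti2011}.

Finally, we give lower bounds. The probabilities below are taken over both $\bW$ and the data.

\begin{theorem}[Lower bounds]\label{thm:lower}
Fix $\bX$ with $\bX\bX^\top=n\lambda\mathbf I$, and consider models with $\bm\Gamma=\sigma^2\mathbf I$.
\begin{enumerate}[(A)]
\item (Thresholds) Let $\gamma=0$ and $\mu=1/4$. For each of the cases (i) and (ii) of (R2), there are two models with $p=2$ that satisfy (R1) and that case, one with $Y_1\to Y_2$ and one with $Y_2\to Y_1$, under which the data have the same distribution for all $n$ and $q$.
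\end{enumerate}
Next let the entries of $\bW$ be independent and equal to $-1,0,1$ with probabilities $1/8,3/4,1/8$, so that $\gamma=\mu=1/4$. Let $\bU$ range over the DAGs of in-degree at most $d$ that satisfy (C1) and $\|\bB\|_{\mathrm{op}}\le K$ with $K=2^{1/r}$.
\begin{enumerate}
\item[(B)] (Number of IVs) If $q\le\log_2p-2$, then for every $n$,
\[
\inf_{\hU}\sup_{\bU}\Prob\Big(\max_{k,j}|\widehat{\mathrm U}_{kj}-\mathrm U_{kj}|\ge1/2\Big)\ge0.3 .
\]
\item[(C)] (Rate) There are absolute constants $c,C>0$ such that, if $p\ge Cd$ and $n\lambda q\ge\sigma^2d^{2/r}\log(p/d)$, then
\[
\inf_{\hU}\sup_{\bU}\Prob\left(\max_j\|\hU_{+,j}-\bU_{+,j}\|_2\ge\frac{c\sigma}{\sqrt{n\lambda}}\sqrt{\frac{d\log(p/d)}{q}}\right)\ge\frac12 .
\]
\end{enumerate}
\end{theorem}

For $d\le\sqrt p$ and large $n$, part (C) shows that the accuracy of Corollary \ref{cor:main} cannot be reached with $q=o(d\log p)$, and that it is minimax optimal when $q\asymp d\log p$.

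\section{Discussion}\label{sec:discussion}

Causal discovery under hidden confounding does not require valid IVs. It is enough that each structural equation excludes more IVs than its perturbations do. Pleiotropy then reduces the number of IVs needed, since one IV carries information about many equations. A margin in this condition also gives uniform inference, because the equations can be estimated without deciding which weak edges are present.

Three limitations should be noted.
\begin{itemize}
\item Our conditions do not contain those of \citet{chen2024}. By Proposition \ref{prop:impossible}, no class that admits uniformly consistent estimation can contain their identifiable class. We also require $\nu$ to be small, which excludes the case where every IV is individually weak.
\item For graphs with influential hubs, our guarantee uses the full list and $p^{d+O(1)}$ time. Whether the exponent can be made independent of $d$ is open. So is the optimal rate when $q$ is much larger than $d\log p$.
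\item The constants are conservative, and this article contains no numerical study. Calibration of $\delta$ and $L$ for moderate samples needs further work.
\end{itemize}

\appendix
\section{Appendix}

Throughout, $C$ denotes an absolute constant that may change from line to line. We write $\psi_\tau(t)=\min(|t|,\tau)$ for $0<\tau\le\infty$.

\subsection{Proofs of Theorem \ref{thm:ident} and Proposition \ref{prop:impossible}}

We use the following fact twice. If a permutation $\pi$ satisfies $\mathrm B_{j,\pi(j)}\ne0$ for all $j$, then $\pi$ is the identity. Indeed, a nontrivial cycle of $\pi$ would be a directed cycle in $\mathcal E$.

\begin{proof}[Proof of Theorem \ref{thm:ident}]
Let $\bB'=\mathbf I-\bU'$ have columns $\vb'_j$. The matrix $\mathbf T=\bA\bB'$ is invertible, so some permutation $\pi$ has $\mathrm T_{\pi(j),j}\ne0$ for all $j$. Write $\vb'_j=\mathrm T_{\pi(j),j}(\vb_{\pi(j)}+\vh_j)$. Then $\vh_j$ is $(2d+2)$-sparse and free of $\pi(j)$. The plurality rule gives $\|\bV\vb'_j\|_0\ge\|\vw_{\pi(j)}\|_0$, with equality only if $\vh_j=\bm 0$.

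Summing over $j$ yields $\|\bV\bB'\|_0\ge\|\bV\bB\|_0$. If equality holds, each $\vb'_j$ is a multiple of $\vb_{\pi(j)}$. Since $\mathrm B'_{jj}=1$, we get $\mathrm B_{j,\pi(j)}\neq0$. Hence $\pi$ is the identity and $\bB'=\bB$. Thus $\bV$ determines $\bB$, and then $\bW=\bV\bB$ and $\bm\Sigma=\bB^\top\bm\Gamma\bB$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:impossible}]
Let $\bm X\sim N(\bm 0,\mathbf I)$ be independent of $\bm\varepsilon$, and let $0<t\le1/2$. Take $\mathrm U_{12}=1$ in the first model and $\mathrm U'_{21}=1$ in the second, with
\[
\bW=\begin{pmatrix}1&0\\1&0\\1&t-1\\0&1\end{pmatrix},\quad
\bV=\begin{pmatrix}1&1\\1&1\\1&t\\0&1\end{pmatrix},\qquad
\bW'=\begin{pmatrix}0&1\\0&1\\1&0\\t-1&1\end{pmatrix},\quad
\bV'=\begin{pmatrix}1&1\\1&1\\1&0\\t&1\end{pmatrix}.
\]
In each model the parent has two valid IVs and one invalid IV, and all three have nonzero reduced-form effects on the child. The child has one valid IV. Both conditions therefore hold. Choose the error covariances so that $\bm\Gamma=\mathbf I$ in both models. The Kullback--Leibler divergence between the samples is $n\|\bV-\bV'\|_F^2/2=nt^2$, which tends to zero with $t$. Pinsker's inequality completes the proof.
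\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Condition (C1) implies $\|\bA_{+,j}\|_1\le K$, $\sum_k|\mathrm A_{kj}|^r\le K$, and $1\le\|\vb_j\|_2\le K$. Condition (C2) implies $\|\vw_k\|_*\le1$, and $\|\bV\vh\|_*\ge\kappa\|\vh\|_2$ for $(2d+2)$-sparse $\vh$. Put
\[
\vbeta_k=\vb_k/\|\vb_k\|_2,\qquad a_k(\vb)=\|\vb_k\|_2\,(\bA\vb)_k .
\]
Then $\vb=\sum_ka_k(\vb)\vbeta_k$, the functionals $a_k$ are dual to the basis $(\vbeta_k)$, and
\begin{equation}\label{eq:coef}
\sum_k|a_k(\vb)|\le K^2\|\vb\|_1\qquad\text{for all }\vb\in\R^p .
\end{equation}
We use $|F(\vx)-F(\vx')|\le\|\vx-\vx'\|_*/\delta$ repeatedly. In particular, \eqref{eq:noise} gives $|F(\hV\vb)-F(\bV\vb)|\le\nu/\delta$ for unit $(d+1)$-sparse $\vb$.

Let $D$ be a number with $4\nu\le D\le28K^2\sqrt d\,\nu/(\gamma\kappa)$, and set
\[
\eta=\frac{8D}{\gamma\kappa},\qquad a_*=\delta^{\gamma\kappa/4}.
\]
Each of $D/\delta$, $\eta$, and $a_*^{1-r}$ is at most a constant times $\sqrt d$ times a positive power of $\nu$, while $L=\frac12\log(1/\nu)$. Hence we can choose $C_0(K,r,\gamma,\kappa)$ so that $\nu\le(2d)^{-C_0}$ implies
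\begin{equation}\label{eq:small}
\nu\le\frac{\gamma\kappa}{12K\sqrt d},\quad
L\ge\max\Big(\frac4{\gamma\kappa},4K^2\Big),\quad
2D\le\gamma\kappa\delta,\quad
\eta+a_*^{1-r}\le\frac1{16d^2K^2L^2}.
\end{equation}

The first lemma shows that a true equation scores lower than any sparse vector in which it has weight at least $a_*$.

\begin{lemma}[Sharpness]\label{lem:sharp}
Assume (C1)--(C3) and \eqref{eq:small}. Let $\vb$ be unit and $(d+1)$-sparse, and suppose $a=a_k(\vb)$ satisfies $|a|\ge a_*$. Then $F(\bV\vb)\ge F(\bV\vbeta_k)$. If in addition $F(\bV\vb)\le F(\bV\vbeta_k)+D/\delta$, then $\|\vb-\operatorname{sign}(a)\vbeta_k\|_2\le\eta$.
\end{lemma}

\begin{proof}
The vector $\vh=\vb-a\vbeta_k$ is $(2d+2)$-sparse and free of $k$, and $\big|1-|a|\big|\le\|\vh\|_2$. Note that
\[
\log(1+|t|/\delta)=\int_0^\infty\psi_\tau(t)\,(\delta+\tau)^{-2}\,d\tau .
\]
Integrating (C3) against $\tau(\delta+\tau)^{-2}d\tau$ therefore gives
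\begin{equation}\label{eq:Fgain}
F(\bV\vb)\ge F(a\bV\vbeta_k)+\gamma F(\bV\vh).
\end{equation}
Let $G=\log(1+\|\vh\|_2/\delta)$. For $s,t\ge0$, concavity gives $\log(1+st)\ge\min(s,1)\log(1+t)$. This yields $F(\bV\vh)\ge\kappa G$ by (C2), and also $G\ge L\min(\|\vh\|_2,1)$.

If $|a|\ge1$, then $F(a\bV\vbeta_k)\ge F(\bV\vbeta_k)$. Suppose $|a|<1$. Since $\bV\vbeta_k$ has at most $m$ nonzero entries and $1+|a|t\ge|a|(1+t)$,
\[
F(\bV\vbeta_k)-F(a\bV\vbeta_k)\le\log\frac1{|a|}\le\frac{\gamma\kappa L}{2}(1-|a|)\le\frac{\gamma\kappa}2G .
\]
For $|a|\ge1/2$, the middle inequality follows from $\log(1/|a|)\le2(1-|a|)$ and $\gamma\kappa L\ge4$. For $|a|<1/2$, it follows from $\log(1/|a|)\le\log(1/a_*)=\gamma\kappa L/4$.

In all cases, \eqref{eq:Fgain} now gives $F(\bV\vb)\ge F(\bV\vbeta_k)+\gamma\kappa G/2$, which proves the first claim. Under the additional hypothesis, $G\le2D/(\gamma\kappa\delta)\le1$. Thus $\|\vh\|_2=\delta(e^G-1)\le2\delta G\le\eta/2$. Finally, $\|\vb-\operatorname{sign}(a)\vbeta_k\|_2\le2\|\vh\|_2$.
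\end{proof}

The second lemma shows that wrong candidates do no harm, however many there are.

\begin{lemma}[Selection]\label{lem:select}
Assume (C1)--(C3), \eqref{eq:noise}, and \eqref{eq:small}. Run Steps 2--4 of Algorithm \ref{alg:main} on any finite list of unit $(d+1)$-sparse vectors. Suppose that, for each $k$, the list contains a vector $\vg_k$ with $\|\bV(\vg_k-\vbeta_k)\|_*\le D-4\nu$. Then exactly $p$ vectors are accepted and the algorithm does not fail. Moreover, each $\mathcal C_j$ contains $\bU_{+,j}$ and $\hU_{+,j}$, and lies within distance $4K^2\eta$ of $\bU_{+,j}$.
\end{lemma}

\begin{proof}
We have $\|\vg_k-\vbeta_k\|_2\le D/\kappa\le\eta$ and
\begin{equation}\label{eq:good}
F(\hV\vg_k)\le F(\bV\vbeta_k)+(D-3\nu)/\delta .
\end{equation}
Two $(d+1)$-sparse vectors within $\ell_2$ distance $\eta$ are within $\ell_1$ distance $2\sqrt d\,\eta$.

We prove by induction along the scan that the accepted vectors can be indexed by a set $P$ of nodes, and signed, so that they form a family $(\tilde\vbeta_k)_{k\in P}$ with
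\begin{equation}\label{eq:invariant}
\|\tilde\vbeta_k-\vbeta_k\|_2\le\eta,\qquad F(\hV\tilde\vbeta_k)\le F(\hV\vg_k),\qquad F(\bV\tilde\vbeta_k)\ge F(\bV\vbeta_k).
\end{equation}
This is true at the start, with $P=\emptyset$. Whenever \eqref{eq:invariant} holds, we have two facts.

\smallskip\noindent\emph{Fact 1. A unit $(d+1)$-sparse $\vb$ with $|a_k(\vb)|<a_*$ for all $k\notin P$ is explained.}
Take the coefficients $x_k=a_k(\vb)$, $k\in P$. By \eqref{eq:coef}, $\|\vx\|_1\le2dK^2\le dL$. Let $\vc=\bA\vb$. Subadditivity of $t\mapsto t^r$ gives $\sum_k|c_k|^r\le(d+1)K$. Also, $|c_k|<a_*$ for $k\notin P$. Therefore
\begin{align*}
\Big\|\vb-\sum_{k\in P}x_k\tilde\vbeta_k\Big\|_1
&\le\sum_{k\in P}|x_k|\,\|\tilde\vbeta_k-\vbeta_k\|_1+\sum_{k\notin P}|c_k|\,\|\vb_k\|_1\\
&\le4d^{3/2}K^2\eta+2dK^2a_*^{1-r}\le1/L .
\end{align*}

\smallskip\noindent\emph{Fact 2. If $k\notin P$, then $\vg_k$ is not explained.}
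Let $\bm z=\vg_k-\sum_{i\in P}x_i\tilde\vbeta_i$ with $\|\vx\|_1\le dL$, and let $\bm z'=\vbeta_k-\sum_{i\in P}x_i\vbeta_i$. Since $a_k(\bm z')=1$, \eqref{eq:coef} gives $\|\bm z'\|_1\ge K^{-2}\ge4/L$. Also, $\|\bm z-\bm z'\|_1\le2\sqrt d\,\eta(1+dL)\le1/L$. Hence $\|\bm z\|_1>1/L$.

\smallskip
Now suppose the scan accepts $\vb$. By Fact 1, some $k\notin P$ has $|a_k(\vb)|\ge a_*$. Every vector scanned before $\vb$ is explained by the current family, because it was either accepted or already explained. By Fact 2, $\vg_k$ was not scanned before $\vb$. Thus $F(\hV\vb)\le F(\hV\vg_k)$, and \eqref{eq:good} gives $F(\bV\vb)\le F(\bV\vbeta_k)+D/\delta$. Lemma \ref{lem:sharp} shows that \eqref{eq:invariant} holds for $\tilde\vbeta_k=\operatorname{sign}(a_k(\vb))\,\vb$. This completes the induction. At the end of the scan every $\vg_k$ is explained, so $P=\{1,\ldots,p\}$ by Fact 2.

\smallskip\noindent\emph{Matching.}
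We have $(\tilde\vbeta_k)_k\ge1/K-\eta>1/L$. If $\mathrm B_{jk}=0$, then $|(\tilde\vbeta_k)_j|\le\eta<1/L$. The bipartite graph in Step 3 thus contains the diagonal and is contained in the support of $\bB$. Its only perfect matching is the diagonal, so $\hbeta_j=\tilde\vbeta_j$.

\smallskip\noindent\emph{Regions.}
Clearly $\hU_{+,j}\in\mathcal C_j$. Next, $\|\vbeta_j-\hbeta_j\|_1\le2\sqrt d\,\eta\le1/L$, and the last inequality of \eqref{eq:invariant} gives $F(\hV\vbeta_j)\le F(\hV\hbeta_j)+2\nu/\delta$. Hence $\bU_{+,j}\in\mathcal C_j$.

Conversely, let $\vu\in\mathcal C_j$ and $\vb=\vbeta_j(\vu)$. Then $\|\vb-\vbeta_j\|_1\le2/L$, so \eqref{eq:coef} gives $a_j(\vb)\ge1-2K^2/L\ge1/2\ge a_*$. By \eqref{eq:region}, \eqref{eq:invariant}, and \eqref{eq:good},
\[
F(\bV\vb)\le F(\hV\hbeta_j)+3\nu/\delta\le F(\hV\vg_j)+3\nu/\delta\le F(\bV\vbeta_j)+D/\delta .
\]
Lemma \ref{lem:sharp} yields $\|\vb-\vbeta_j\|_2\le\eta$. Let $s$ and $s'$ be the $j$th entries of $\vb$ and $\vbeta_j$. Then $s\ge1/(2K)$ and
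\[
\|\vu-\bU_{+,j}\|_2=\Big\|\frac{\vb}{s}-\vb_j\Big\|_2=\frac{\|\vb-\vbeta_j+(s'-s)\vb_j\|_2}{s}\le2K(1+K)\eta\le4K^2\eta .\qedhere
\]
\end{proof}

To produce the vectors $\vg_j$, we record the effect of normalization. Let $\tilde\vb=\vb_j+\vh$ with $\|\vh\|_2\le\|\vb_j\|_2/2$, and let $\vg=\tilde\vb/\|\tilde\vb\|_2$. Then $\vg-\vbeta_j=\{\vh+(\|\vb_j\|_2-\|\tilde\vb\|_2)\vbeta_j\}/\|\tilde\vb\|_2$. Since $\|\bV\vbeta_j\|_*\le1$,
\begin{equation}\label{eq:normalize}
\|\bV(\vg-\vbeta_j)\|_*\le2(\|\bV\vh\|_*+\|\vh\|_2)/\|\vb_j\|_2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\vu$ solve \eqref{eq:lad} with $S=\pa(j)$ and $\rho=0$, and write $\tilde\vb=\ve_j-\vu=\vb_j+\vh$. The vector $\vh$ is supported on $\pa(j)$, so it is free of $j$. For large $\tau$, (C3) is an inequality between $\ell_1$ norms. Combining it with the optimality of $\vu$ and \eqref{eq:noise}, we obtain
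\[
\gamma\|\bV\vh\|_*\le\|\bV\tilde\vb\|_*-\|\bV\vb_j\|_*\le\nu(\|\tilde\vb\|_2+\|\vb_j\|_2)\le2\nu\|\vb_j\|_2+\frac\nu\kappa\|\bV\vh\|_* .
\]
As $\nu\le\gamma\kappa/8$, this gives $\|\bV\vh\|_*\le4\nu\|\vb_j\|_2/\gamma$ and $\|\vh\|_2\le4\nu\|\vb_j\|_2/(\gamma\kappa)\le\|\vb_j\|_2/2$. By \eqref{eq:normalize}, the candidate $\vg_j$ satisfies $\|\bV(\vg_j-\vbeta_j)\|_*\le16\nu/(\gamma\kappa)$.

Lemma \ref{lem:select} therefore applies with $D=20\nu/(\gamma\kappa)$, for which $4K^2\eta=R$. This proves (A) and (B), and (C) follows from (B). For (D), the list has at most $p^{d+1}$ members, and each needs one program \eqref{eq:lad} and one program \eqref{eq:explained}.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:noise} and Theorems \ref{thm:random} and \ref{thm:margin}}

Besides symmetrization and the bounded differences inequality, we use three standard results.
\begin{itemize}
\item A $q\times s$ standard Gaussian matrix has operator norm at most $\sqrt q+\sqrt s+t$ with probability at least $1-e^{-t^2/2}$ \citep[Theorem II.13]{davidson2001}.
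\item For $q$ independent observations and a class of sets of VC dimension $v$, the expected largest deviation of the empirical frequencies from their means is at most $C\sqrt{v/q}$ \citep[Theorem 8.3.23]{vershynin2018}. The proof there, by symmetrization and chaining, does not use identical distributions.
\item For independent random signs $\xi_l$, 1-Lipschitz functions $f_l$ with $f_l(0)=0$, and bounded $T\subset\R^q$, we have $\E\sup_{\bm t\in T}|\sum_l\xi_lf_l(t_l)|\le2\E\sup_{\bm t\in T}|\sum_l\xi_lt_l|$ \citep[Theorem 4.12]{ledoux1991}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
Given $(\bX,\bW)$, we have $\hV-\bV=(\bX\bX^\top)^{-1/2}\mathbf G$, where $\mathbf G$ has $q$ independent $N(\bm 0,\bm\Gamma)$ rows. Any $d+1$ given columns of $\mathbf G$ form a matrix of operator norm at most $\sigma(\sqrt q+\sqrt{d+1}+t)$, except with probability $e^{-t^2/2}$. Take a union bound over at most $p^{d+1}$ choices of columns, and use $\|\vx\|_*\le\|\vx\|_2/\sqrt q$.
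\end{proof}

\begin{lemma}[Plurality in expectation]\label{lem:mean}
Assume (R1)--(R2). Let $\psi$ be $\psi_\tau$ or the function $t\mapsto\I(t\neq0)$. For all $l$, $k$, $a\in\R$, and $\vh\in\R^p$ free of $k$,
\begin{equation}\label{eq:mean}
\E\psi(a\mathrm W_{lk}+\bV_{l,+}\vh)\ge\E\psi(a\mathrm W_{lk})+2\gamma\E\psi(\bV_{l,+}\vh).
\end{equation}
In particular, $\E\psi(\bV_{l,+}\vh)\ge\E\psi((\bA\vh)_k\mathrm W_{lk})$ for every $\vh\in\R^p$ and every $k$.
\end{lemma}

\begin{proof}
Condition on the entries of row $l$ other than $\mathrm W_{lk}$. Since $\vh$ is free of $k$, this fixes $x=\bV_{l,+}\vh$. In case (i), the difference $\psi(aw+x)-\psi(aw)$ equals $\psi(x)$ at $w=0$, and is at least $-\psi(x)$ elsewhere by subadditivity. Its conditional mean is thus at least $2\gamma\psi(x)$.

In case (ii), the conditional law is a mixture of a point mass at zero, with weight $2\gamma$, and a symmetric unimodal law. If $w$ is uniform on $[-t,t]$, then $\Prob(|aw+x|>s)\ge\Prob(|aw|>s)$ for all $s\ge0$. The second component therefore contributes a nonnegative amount, and the first contributes $2\gamma\psi(x)$. This proves \eqref{eq:mean}. For the last claim, apply \eqref{eq:mean} to $\vh-a\vb_k$ with $a=(\bA\vh)_k$.
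\end{proof}

For a function $f_l$ of row $l$ of $\bW$, write $\operatorname{dev}(f_l)=|q^{-1}\sum_l(f_l-\E f_l)|$.

\begin{lemma}[Uniform deviations]\label{lem:dev}
Assume (R1). Each of the following statements holds with probability at least $1-1/(2p)$.
\begin{enumerate}[(A)]
\item For all $(3d+3)$-sparse $\vb$ and all $s\ge0$, $\operatorname{dev}\{\I(|\bV_{l,+}\vb|>s)\}\le\epsilon_1:=C\sqrt{d\log(p)/q}$.
\item If (C1) holds, then for all $k$, $a\in\R$, $\tau\in(0,\infty]$, and $\vh\in\R^p$,
\[
\operatorname{dev}\{\psi_\tau(a\mathrm W_{lk}+\bV_{l,+}\vh)-\psi_\tau(a\mathrm W_{lk})\}\le\epsilon_2\|\vh\|_1,\qquad\epsilon_2:=CK\sqrt{\log(pq)/q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(A) For a fixed support, the events are unions of two half-spaces in dimension at most $3d+3$. They form a class of VC dimension $O(d)$, so the expected supremum is at most $C\sqrt{d/q}$. Apply the bounded differences inequality and a union bound over at most $p^{3d+3}$ supports.

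(B) By homogeneity in $(a,\tau,\vh)$, assume $\|\vh\|_1=1$. Then $|\bV_{l,+}\vh|\le K$, since $|\mathrm V_{lj}|\le\|\bA_{+,j}\|_1\le K$. Because
$\psi_\tau(t)=t_++(-t)_+-(t-\tau)_+-(-t-\tau)_+$,
it suffices to treat the functions
\[
f_l=(y_l+\bV_{l,+}\vh)_+-(y_l)_+,\qquad y_l=a\mathrm W_{lk}+s,\quad(a,s)\in\R^2 .
\]
They are bounded by $K$. Symmetrize, and condition on $\bW$. The value $f_l$ is 1-Lipschitz in $y_l$, and is unchanged when $y_l$ is clipped to $[-K,K]$. Round each clipped $y_l$ down to a multiple of $K/q$, at a cost of at most $K/q$. For each $k$, the rounded vector is determined by the position of $(a,s)$ relative to $q(2q+1)$ lines in the plane. Hence there are at most $Cpq^4$ rounded vectors in total.

For a fixed rounded vector, the contraction inequality gives
\[
\E_\xi\sup_{\vh}\Big|\frac1q\sum_l\xi_lf_l\Big|\le2\E_\xi\max_j\Big|\frac1q\sum_l\xi_l\mathrm V_{lj}\Big|\le CK\sqrt{\log(p)/q}.
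\]
By bounded differences, this supremum is sub-Gaussian about its mean with parameter $K/\sqrt q$. Its maximum over the rounded vectors therefore has expectation at most $CK\sqrt{\log(pq)/q}$. The same bound, up to a constant, follows for $\E\sup\operatorname{dev}(f_l)$. A last application of bounded differences, to the rows of $\bW$, proves (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $\vh\ne\bm 0$ be $(2d+2)$-sparse and free of $k$, and choose $i$ with $(\bA\vh)_i\ne0$. By Lemma \ref{lem:mean}, $\E\|\bV\vh\|_0\ge\E\|\vw_i\|_0\ge\mu q$, and so
$\E(\|\vw_k+\bV\vh\|_0-\|\vw_k\|_0)\ge2\gamma\mu q$.
Both $\vb_k+\vh$ and $\vb_k$ are $(3d+3)$-sparse. On the event of Lemma \ref{lem:dev}(A), the difference is thus at least $2q(\gamma\mu-\epsilon_1)>0$, for all such $k$ and $\vh$ at once.
\end{proof}

\begin{lemma}[Relevance in expectation]\label{lem:relevance}
In the setting of Theorem \ref{thm:margin}, $\E\TLP_1(\bV\vh)\ge2\kappa q$ for every unit $(2d+2)$-sparse $\vh$. In the independent case, this holds for every unit $\vh$.
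\end{lemma}

\begin{proof}
Let $\vc=\bA\vh$. In the general case, list the support of $\vh$ as $j_1,\ldots,j_s$ in reverse causal order. Then $c_{j_i}=h_{j_i}+\sum_{i'<i}\mathrm A_{j_ij_{i'}}h_{j_{i'}}$. The sums $S_i=\sum_{i'\le i}|h_{j_{i'}}|$ therefore satisfy $S_i\le\|\vc\|_\infty+(1+K)S_{i-1}$. Hence $1\le S_s\le(1+K)^{2d+2}\|\vc\|_\infty$. Lemma \ref{lem:mean}, applied at the largest coordinate of $\vc$, gives $\E\TLP_1(\bV\vh)\ge\min(\|\vc\|_\infty,1)\mu q\ge2\kappa q$.

In the independent case, $\|\vc\|_2\ge1/K$. Since $\psi_1(st)\ge\min(s,1)\psi_1(t)$ for $s\ge0$, it suffices to prove $\E\TLP_1(\bW\vc)\ge\gamma\mu^2q/24$ for unit $\vc$. Let $\bW'$ be an independent copy of $\bW$, and put $T_l=(\bW_{l,+}-\bW'_{l,+})\vc/2$ and $v_l=\E T_l^2\le1/2$. The variable $T_l$ is a sum of independent symmetric terms bounded by one, so $\E T_l^4\le v_l+3v_l^2\le3v_l$. The inequality $t^2\le6\psi_1(t)+t^4/6$ now gives $\E\psi_1(T_l)\ge v_l/12$. By subadditivity, $\E\psi_1(\bW_{l,+}\vc)\ge v_l/24$.

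By the Cauchy--Schwarz inequality, $\Var(\mathrm W_{lk})\ge\Prob(\mathrm W_{lk}=0)\E\mathrm W_{lk}^2\ge2\gamma\E\mathrm W_{lk}^2$. Thus $\sum_lv_l\ge\gamma\sum_kc_k^2\sum_l\E\mathrm W_{lk}^2\ge\gamma\mu^2q$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:margin}]
Write $q=td\log p$ with $t\ge C_1$. Then $\log(pq)\le\log t+3\log p$. For $C_1$ large we therefore have $\epsilon_1\le\gamma\kappa/3$ and $\epsilon_2\le\gamma\kappa/(8\sqrt d)$. We work on the two events of Lemma \ref{lem:dev}.

(A) By homogeneity, it suffices to check (C3) for unit $\vh$, and then $\|\vh\|_1\le2\sqrt d$. Put $\phi=\psi_\tau/\min(\tau,1)$, so that $\phi\ge\psi_1$. Condition (C3) asks that
\[
H=\frac1q\sum_l\big\{\phi(a\mathrm W_{lk}+\bV_{l,+}\vh)-\phi(a\mathrm W_{lk})-\gamma\phi(\bV_{l,+}\vh)\big\}
\]
be nonnegative. Lemmas \ref{lem:mean} and \ref{lem:relevance} give $\E H\ge2\gamma\kappa$. If $\tau\le1$, then $\phi(x)=\tau^{-1}\int_0^\tau\I(|x|>s)\,ds$, so $|H-\E H|\le3\epsilon_1$. If $\tau>1$, then $|H-\E H|\le4\sqrt d\,\epsilon_2$. In both cases $H\ge\gamma\kappa$. In the same way, $q^{-1}\TLP_1(\bV\vh)\ge2\kappa-\epsilon_1\ge5\kappa/3$ for every unit $(2d+2)$-sparse $\vh$.

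Each summand of $H$ is at most $2\phi(\bV_{l,+}\vh)\le4K\sqrt d$ in absolute value, whatever row in $[-1,1]^p$ is used. Replacing the stated number of rows thus changes $H$ by at most $\gamma\kappa$, and $q^{-1}\TLP_1(\bV\vh)$ by at most $\kappa/8$. This proves (A).

(B) Write $\omega=\gamma\kappa$. Lemmas \ref{lem:mean}--\ref{lem:relevance}, with $\tau=\infty$, show that for all $j$, $a\in\R$, and $\vh\in\R^p$ free of $j$,
\begin{equation}\label{eq:cone}
\|a\vw_j+\bV\vh\|_*\ge|a|\,\|\vw_j\|_*+4\omega\|\vh\|_2-\epsilon_2\|\vh\|_1 .
\end{equation}
Among the indices $i\ne j$ with $\mathrm A_{ji}\ne0$, let $\mathcal D_j$ collect the $\Delta$ with the largest $|\mathrm A_{ji}|$, or all of them if there are fewer. These are descendants of $j$, so $\mathcal D_j\cap\pa(j)=\emptyset$. The other off-diagonal entries of $\bA_{j,+}$ are each at most $K/\Delta$ in absolute value. Their $\ell_2$ norm is thus at most $K/\sqrt\Delta\le\omega/(6K)$.

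A random set contains $\pa(j)$ and avoids $\mathcal D_j$ with probability at least $e^{-1}(d+1)^{-\Delta}$. Hence every $j$ has such a set among the $N$ drawn, except with probability at most $p\cdot p^{-6/e}\le1/p$. Let $\vu$ solve \eqref{eq:lad} for this set, and write $\tilde\vb=\ve_j-\vu=\vb_j+\vh$. The number $s=(\bA\vh)_j$ satisfies $|s|\le\omega\|\vh\|_2/(6K)$. Apply \eqref{eq:cone} with $a=1+s$ to $\vh-s\vb_j$, which is free of $j$. This gives
\[
\|\bV\tilde\vb\|_*-\|\vw_j\|_*\ge4\omega\|\vh\|_2-\epsilon_2\|\vh\|_1-(1+4\omega K+\epsilon_2K)|s|\ge3\omega\|\vh\|_2-\epsilon_2\|\vh\|_1 .
\]

On the other hand, \eqref{eq:noise} applied to coordinate vectors gives $\|(\hV-\bV)\vb\|_*\le\nu\|\vb\|_1$ for all $\vb$. By the optimality of $\vu$ and the $d$-sparsity of $\bU_{+,j}$,
\begin{align*}
\|\bV\tilde\vb\|_*-\|\vw_j\|_*&\le\nu(2K+\|\vh\|_1)+\rho(\|\bU_{+,j}\|_1-\|\vu\|_1)\\
&\le\nu(2K+\|\vh\|_1)+\rho(2\sqrt d\,\|\vh\|_2-\|\vh\|_1).
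\end{align*}
Since $\rho=\omega/\sqrt d$ and $\epsilon_2+\nu\le\rho/4$, the two bounds yield $\|\vh\|_1\le3K\sqrt d\,\nu/\omega$.

Keeping the $d$ largest entries of $\vu$ at most doubles this $\ell_1$ error, which then remains at most $1/2$ by \eqref{eq:small}. By \eqref{eq:normalize} and $|\mathrm V_{li}|\le K$, the candidate satisfies $\|\bV(\vg_j-\vbeta_j)\|_*\le24K^2\sqrt d\,\nu/\omega$. Lemma \ref{lem:select} applies with $D=28K^2\sqrt d\,\nu/\omega$ and gives the stated $R$. The list has $Np$ members, each needing two linear programs.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

In every model below we take $\bm\Sigma=\sigma^2\bB^\top\bB$, so that $\bm\Gamma=\sigma^2\mathbf I$. The distribution of the data given $\bW$ then depends on $(\bU,\bW)$ only through $\bV$.

(A) It suffices to give a model with $\mathrm U_{12}\ne0$ in which the rows of $\bV$ are independent and their law is invariant under exchange of the two coordinates. Exchanging the labels of $Y_1$ and $Y_2$ then gives the second model.

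For case (i), let $\mathrm U_{12}=1$. Let the rows of $\bW$ be independent copies of $\xi(Z_1,-Z_2)$, where $Z_1,Z_2\sim\text{Bernoulli}(1/2)$ and the random sign $\xi$ are independent. A row of $\bV$ is $\xi(Z_1,Z_1-Z_2)$. Up to a random sign, it is uniform on $\{(0,0),(1,0),(0,1),(1,1)\}$, which is invariant.

For case (ii), let $\mathrm U_{12}=1/2$. Let the rows of $\bW$ be independent copies of $(\zeta_1,\sqrt3\,\zeta_2/2)$, where $\bm\zeta$ is uniform on the unit disc. Each conditional law is uniform on a symmetric interval. A row of $\bV$ is $(\zeta_1,\zeta_1/2+\sqrt3\,\zeta_2/2)$. Its entries are the projections of $\bm\zeta$ on two unit vectors, and a reflection of the disc exchanges them. In both cases $\E|\mathrm W_{lk}|\ge1/4$.

(B) Draw $\mathrm U_{2i-1,2i}$, $i\le\lfloor p/2\rfloor$, independently and uniformly from $\{0,1\}$, and set the other entries to zero. Each column of $\bW$ vanishes with probability at least $2^{-q}\ge4/p$. So, with probability at least $1-1/e$, there is an $i$ with $\vw_{2i-1}=\bm 0$. For the first such $i$, the matrix $\bV$ does not depend on $\mathrm U_{2i-1,2i}$. Any estimate of this entry then errs by at least $1/2$ with conditional probability at least $1/2$. Finally, $(1-1/e)/2>0.3$.

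(C) By \citet[Lemma 4.10]{massart2007}, for $p\ge Cd$ there is a set $\mathcal Z\subset\{0,1\}^{p-1}$ of vectors with $d$ ones, pairwise Hamming distances at least $d/2$, and $\log|\mathcal Z|\ge c_1d\log(p/d)\ge4\log2$, where $c_1\in(0,1]$ is an absolute constant. Put $t^2=c_1\sigma^2\log(p/d)/(n\lambda q)$. For $\bm z\in\mathcal Z$, let the last column of $\bU$ be $(t\bm z^\top,0)^\top$, and let the other columns vanish. The assumption on $n$ gives $dt^r\le1$, so (C1) holds with $K=2^{1/r}$, and $\|\bB\|_{\mathrm{op}}\le2$.

Reveal $\bW$ to the statistician. For $\bm z,\bm z'\in\mathcal Z$, the Kullback--Leibler divergence between the joint laws of $\bW$ and the data is
\[
\frac{n\lambda t^2}{2\sigma^2}\E\Big\|\sum_{k<p}(z_k-z'_k)\vw_k\Big\|_2^2\le\frac{n\lambda qdt^2}{4\sigma^2}\le\frac14\log|\mathcal Z| .
\]
By Fano's inequality, any estimate of $\bm z$ is wrong with probability at least $1/2$ for some $\bm z$. Distinct columns $t\bm z$ are at least $t\sqrt{d/2}$ apart. Hence $\|\hU_{+,p}-\bU_{+,p}\|_2\ge t\sqrt{d/8}$ with probability at least $1/2$ for some $\bU$ in the family. \qed

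\end{document}
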